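# Convergence of a semi-implicit random batch method for Coulomb and Riesz gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random batch method advances $N$ interacting particles at cost $O(N)$ per step by letting each particle interact with one random partner. Its error theory assumes regular forces, although singular forces are among its main applications. We treat the singular part of each pair interaction implicitly and everything else explicitly. This requires one scalar root per pair and keeps partners apart for every step-size $h$. For all repulsive Riesz interactions of order $0\le s<d$ on the $d$-dimensional torus, we prove convergence to the mean-field equation with no cut-off parameter and no relation between $h$ and $N$. For Coulomb forces the error is $O(h\log(1/h)+N^{-1/2+\epsilon})$ in two dimensions and $O(h^{2/3}+N^{-1/2+\epsilon})$ in three, and both orders in $h$ are exact. For Dyson Brownian motion we also obtain a mean-square error bound that is uniform in $N$ and in time.

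**Keywords:** Random batch method; Coulomb and Riesz interactions; Semi-implicit scheme; Convergence rate.

## 1 Introduction

Ions in a solvent and eigenvalues of random matrices are modelled by Brownian particles with a singular repulsion:

$$
dX_i=\frac1{N-1}\sum_{j\ne i}K(X_i-X_j)\,dt+dW_i,\qquad K(z)\sim\frac{\beta z}{|z|^{s+2}}\quad (z\to0). \tag{1.1}
$$

Here $\beta>0$, $0\le s<d$, and the $W_i$ are independent $d$-dimensional Brownian motions. The case $s=0$ is the log gas, and $s=d-2$ is the Coulomb gas.

Direct evaluation of the forces costs $O(N^2)$. Jin, Li and Liu [9] introduced the random batch method, in which the particles are divided into small random groups at each step and interact only within their group. For bounded regular kernels they proved strong order $1/2$, uniformly in $N$. Weak order one followed in [10], and the limit $N\to\infty$ was studied in [8]. Later, Huang, Jin and Li [7] obtained a relative entropy bound $O(h^2+1/N)$. All these estimates require regular kernels.

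For singular forces, [9] proposed batches of size two with an exactly solved pair step. This was tested on Dyson Brownian motion and on charged particles, without a convergence proof. The random batch Ewald method [11] avoids the difficulty by randomizing only the smooth part of the force. The mean-field limit of the exact system (1.1) is known through modulated energies [2, 3, 19], but these arguments use the dissipation of the total energy, which a random batch step can increase. We are not aware of a convergence theorem, uniform in $N$, in which the singular force itself is batched.

We prove such a theorem using an idea of Liu, Cao and Wang [12]. For the Aït-Sahalia model, they make only the singular drift $c/x$ implicit. Each step is then the positive root of a quadratic equation, as in Alfonsi's scheme [1], and the singular term enters the estimates with a favourable sign. For a particle system, a fully implicit repulsion requires a coupled nonlinear solve [14, 15]. In a batch of size two, however, it acts on a single number, the distance $r$ between the partners. The implicit step is

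$$
R=r+2\beta hR^{-s-1},\qquad R>0. \tag{1.2}
$$

For $s=0$ this is the quadratic equation of [12].

Let $\mu_n$ be the empirical measure of the resulting scheme, and let $\rho$ solve the mean-field equation. In a metric $\mathsf D$ for weak convergence, Theorem 4.1 gives

$$
\Big\|\max_{nh\le T}\mathsf D(\mu_n,\rho_{nh})\Big\|_{L^p(\Omega)}\le C(\varepsilon_h+N^{-\gamma})\qquad\text{for every }\gamma<\gamma_*, \tag{1.3}
$$

where

$$
\varepsilon_h=\begin{cases}h^{(d-s)/(s+2)},&d<2s+2,\\ h\log(2/h),&d=2s+2,\\ h,&d>2s+2,\end{cases}
\qquad
\gamma_*=\min\Big\{\frac12,\ \frac{d-s}{d\max\{1,s\}}\Big\}.
$$

The order $\varepsilon_h$ is exact whenever it is worse than $h$ (Proposition 4.3). Thus the weak order one known for regular kernels fails for this scheme with Coulomb forces. The upper bound also covers the exact pair step of [9].

The main difficulty is to control close encounters when $h$ is arbitrarily small compared with $1/N$. Lemma 3.3 does this with a localized convex functional, in which the singular pair step has a good sign. Related pair functionals appear in continuous time in [5, 13]. We combine this lemma with the symmetrized weak formulation familiar from vortex methods [18] and with the semigroup approach to mollified empirical measures [4, 16]. The latter approach was developed for interactions mollified at an $N$-dependent scale, a restriction that Lemma 3.3 removes here.

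Section 2 presents the model, and Section 3 gives the scheme and its a priori estimate. The convergence rate is established in Section 4. Section 5 treats Dyson Brownian motion, whose noise vanishes as $N\to\infty$, and Section 6 concludes.

## 2 The Riesz particle model

We work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. A difference $z=x-y$ is represented in $[-\frac12,\frac12)^d$, and we write $r=|z|$ and $e=z/r$. Fix $T>0$ and a smooth probability density $\rho_0$, and put

$$a=d-s,\qquad b=\tfrac12\min\{a,1\}.$$

Constants $c,C>0$ may change from line to line, but never depend on $h$ or $N$. For probability measures we use the distance

$$\mathsf D(\mu,\nu)=\sup_{\omega\in\mathbb Z^d\setminus\{0\}}|\omega|^{-a}|\hat\mu(\omega)-\hat\nu(\omega)|\le2 .$$

It metrizes weak convergence, and $|\langle\mu-\nu,\varphi\rangle|\le C_\varphi\mathsf D(\mu,\nu)$ for every smooth $\varphi$.

Let $g_t$ be the Gaussian density on $\mathbb R^d$ with covariance $tI$. Let $G_t$ be its periodization, and write $G_tw=G_t*w$. For $0\le j\le2$ and $|v|\le4\sqrt t$,

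$$
\begin{aligned}
|\nabla^jG_t(x+v)|&\le Ct^{-j/2}G_{2t}(x),\\
|\nabla G_t(x)-\nabla G_t(y)|&\le C|x-y|\,t^{-1}\big(G_{2t}(x)+G_{2t}(y)\big).
\end{aligned}\tag{2.1}
$$

The second bound follows from the first, with $j=2$ if $|x-y|\le\sqrt t$ and with $j=1$ otherwise.

The periodic Riesz force is

$$
K=-c_0\int_0^\infty\nabla G_\lambda\,\lambda^{a/2-1}\,d\lambda, \tag{2.2}
$$

where $c_0>0$ is chosen so that the same integral with $g_\lambda$ equals $\beta z/|z|^{s+2}$. Thus $K(z)=\beta r^{-s-1}e+F(z)$, where $F$ is smooth and odd on the closed cube. In particular, $|F(z)|\le Cr$.

The mean-field equation is

$$
\partial_t\rho+\operatorname{div}(\rho\,K*\rho)=\tfrac12\Delta\rho . \tag{2.3}
$$

Its nonlinear term, tested against $\psi$, is described by the symmetric form

$$\mathcal B(\nu,w;\psi)=\frac12\iint K(x-y)\cdot\big(\nabla\psi(x)-\nabla\psi(y)\big)\,\nu(dx)\,w(dy).$$

We write $\mathcal B_\lambda$ for this form with $K$ replaced by $\nabla G_\lambda$. We write $\mathcal B_*$ when $K$ is replaced by the part $K_*$ of (2.2) with $\lambda\ge1$.

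**Lemma 2.1.** *Let $\psi=G_t(\cdot-x_0)$ with $0<t\le T+2$. Let $\nu$ be a finite positive measure and $w$ a finite signed measure. For $0<\lambda\le1$,*

$$|\mathcal B_\lambda(\nu,w;\psi)|\le\frac{C}{\sqrt{t(t+\lambda)}}\,\|G_t\nu\|_\infty\,\|G_{(t\wedge\lambda)/4}w\|_\infty .$$

*The bound with $\lambda=1$ also holds for $\mathcal B_*$.*

**Proof.** Extend the measures periodically and put $\delta=t\wedge\lambda$. Suppose that $\varphi$ is entire and that

$$|\varphi(y+iy')|\le H(y)e^{3|y'|^2/(2\delta)},\qquad H\in L^1(\mathbb R^d).$$

For a standard normal vector $Z$, set $\tilde\varphi(y)=\mathbb E\varphi(y+i\sqrt\delta Z/2)$. Then $|\tilde\varphi|\le CH$, and Fourier transformation gives $g_{\delta/4}*\tilde\varphi=\varphi$. Hence

$$
\Big|\int\varphi\,dw\Big|\le C\|H\|_{L^1}\|G_{\delta/4}w\|_\infty . \tag{2.4}
$$

The same holds for periodic $\varphi$, with integrals over $\mathbb T^d$.

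We may take $x_0=0$. Unfolding the periodizations gives $2\mathcal B_\lambda=\iint_{\mathbb R^{2d}}\varphi_x(y)\,w(dy)\,\nu(dx)$, where

$$\varphi_x(y)=\nabla g_\lambda(x-y)\cdot\big(\nabla g_t(x)-\nabla g_t(y)\big).$$

The product of $g_\lambda(y+iy')$ with a polynomial in $(y+iy')/\sqrt\lambda$ is bounded by $Cg_{2\lambda}(y)e^{3|y'|^2/(4\lambda)}$.

If $\lambda\le t$, we write the difference of gradients as an integral of the Hessian. We may then take

$$H(y)=Ct^{-1}g_{2\lambda}(x-y)\int_0^1g_{2t}(x+v(y-x))\,dv,\qquad \|H\|_{L^1}\le Ct^{-1}g_{4t}(x).$$

If $\lambda>t$, we take $H(y)=C(t\lambda)^{-1/2}g_{2\lambda}(x-y)(g_{2t}(x)+g_{2t}(y))$, whose integral is $C(t\lambda)^{-1/2}(g_{2t}+g_{2t+2\lambda})(x)$. In both cases the claim follows by applying (2.4) and integrating against $\nu$.

Finally, $\nabla G_\lambda=\nabla G_1*(G_{\lambda-1}-1)$ for $\lambda>1$, so $K_*$ is the convolution of $\nabla G_1$ with an integrable function. Thus $|K_*(y+iy')|\le Ce^{3|y'|^2/4}$. The periodic version of (2.4) applies with $H(y)=Ct^{-1/2}(G_{2t}(x)+G_{2t}(y))$. ∎

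To integrate this bound over $\lambda$, we split the integral at $\lambda=t$ and obtain

$$
\int_0^1\frac{\lambda^{a/2-1}(t\wedge\lambda)^{-\theta/2}}{\sqrt{t(t+\lambda)}}\,d\lambda\le Ct^{-1+(b-\theta)/2},\qquad0\le\theta<a. \tag{2.5}
$$

In particular, for bounded functions $\nu$ and $w$,

$$
|\mathcal B(\nu,w;G_t(\cdot-x_0))|\le Ct^{-1+b/2}\|\nu\|_\infty\|w\|_\infty . \tag{2.6}
$$

**Lemma 2.2.** *Equation (2.3) has a unique smooth solution on $[0,T]$ starting from $\rho_0$. Each $\rho_t$ is a probability density.*

**Proof.** Convolution with $K$ is a Fourier multiplier of order $1-a$. For large $k$, the nonlinearity is therefore a bounded quadratic map from $H^k$ to $H^{k-2+b}$. The contraction principle gives a unique local solution, which preserves mass and nonnegativity.

If $a\le2$, then $\operatorname{div}K*\rho=c(-\Delta)^{1-a/2}(\rho-1)$ is nonnegative at a maximum point of $\rho$. If $a>2$, then $\operatorname{div}K$ is integrable and bounded below. In both cases the maximum principle gives $\|\rho_t\|_\infty\le e^{Ct}\|\rho_0\|_\infty$.

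Now differentiate the identity

$$\rho_t(x_0)=G_t\rho_0(x_0)+\int_0^t\mathcal B(\rho_v,\rho_v;G_{t-v}(\cdot-x_0))\,dv$$

in $x_0$, moving the derivatives onto $\rho_v$ by translation invariance. By (2.6), $\|\nabla^j\rho_t\|_\infty$ satisfies a linear, weakly singular Gronwall inequality once the lower derivatives are bounded. All derivatives thus remain bounded, and the solution extends to $[0,T]$. ∎

## 3 The semi-implicit random batch scheme

Let $N$ be even, $0<h\le1$, $t_n=nh$ and $n_T=\lfloor T/h\rfloor$. The initial positions $Y_i^0$ are independent with density $\rho_0$. Let $\pi_0,\pi_1,\dots$ be independent uniform perfect matchings of $\{1,\dots,N\}$, independent also of $Y^0$ and $W$. With $R=R(r)$ given by (1.2), the scheme is

$$
Y_i^{n+1}=Y_i^n+hK_h\big(Y_i^n-Y^n_{\pi_n(i)}\big)+\Delta W_i^n, \tag{3.1}
$$

where $\Delta W_i^n=W_i(t_{n+1})-W_i(t_n)$ and

$$K_h(z)=f_h(r)e+F(z),\qquad f_h(r)=\frac{R-r}{2h}.$$

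The vector $Y^n$ has a density. Almost surely, therefore, no difference vanishes or lies on the boundary of the cube, and partners receive opposite kicks. We set $\mu_n=N^{-1}\sum_i\delta_{Y_i^n}$, and $\mathbb E_n$ denotes conditional expectation given the history up to $Y^n$.

**Lemma 3.1 (Unconditional separation of partners).** *For every $h>0$ and $r\ge0$, equation (1.2) has exactly one positive root. With $\eta=(2\beta h)^{1/(s+2)}$,*

$$
\begin{gathered}
\max\{r,\eta\}\le R\le r+\eta,\qquad \beta R^{-s-1}\le f_h(r)\le CR^{-s-1},\\
|f_h(r)-\beta r^{-s-1}|\le Chr^{-2s-3}.
\end{gathered}\tag{3.2}
$$

**Proof.** The map $R\mapsto R-\eta^{s+2}R^{-s-1}$ increases from $-\infty$ to $\infty$ and vanishes at $\eta$. Hence the root is unique, $R\ge\max\{r,\eta\}$, and $R-r=\eta^{s+2}R^{-s-1}\le\eta$. Also $f_h=\beta R^{-s-1}$. The last bound follows from the mean value theorem and $R-r\le2\beta hr^{-s-1}$. ∎

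**Remark 3.2.** The exact two-body flow used in [9] is $R=(r^{s+2}+\eta^{s+2})^{1/(s+2)}$, now with $\eta^{s+2}=2(s+2)\beta h$. It also satisfies (3.2). Lemma 3.3, Theorem 4.1 and Corollary 4.4 use only (3.2), so they hold for that step as well.

We resolve the empirical measure down to the scale

$$\ell=\max\{\eta,\ell_N\},\qquad \ell_N=\big(N^{-1}\log^2N\big)^{1/d}.$$

In this section and the next we assume that $\ell$ is below a small constant. Then $N$ is large, and

$$
h\le C\eta^2,\qquad |K_h|\le CR^{-s-1},\qquad h|K_h|\le\eta. \tag{3.3}
$$

Put $M=1+\sup_{t\le T}\|\rho_t\|_\infty$. Let $\tau_0$ be the first $k\le n_T$ with $\|G_{\ell^2}\mu_k\|_\infty>M$, or $\infty$ if there is none. For $k<\tau_0$, a ball of radius $r\ge\ell$ has $\mu_k$-mass at most $Cr^d$. Hence, for every nonincreasing $q\ge0$,

$$
\int q(|x-y|\vee\ell)\,\mu_k(dy)\le C\int_{\mathbb T^d}q(|z|\vee\ell)\,dz. \tag{3.4}
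$$

This gives no information on the singularity below the scale $\ell$. To measure it, write $r_{ij}=|Y_i^k-Y_j^k|$ and $R_{ij}=R(r_{ij})$, and define

$$\mathcal V_k=\frac1{N^2}\sum_{i\ne j}R_{ij}^{-s}\,\mathbf 1_{\{r_{ij}\le\ell\}}\,\delta_{Y_i^k}.$$

Set $\bar s=\min\{s,1\}$, $L=N^{1-1/\max\{1,s\}}$ and

$$\kappa=\begin{cases}C_1\ell^a,&\eta\ge\ell_N,\\ C_1L\,\ell^{d-\bar s}\log N,&\eta<\ell_N,\end{cases}$$

with $C_1\ge1$ chosen below. In the second case, $\kappa$ is $N^{-a/(d\max\{1,s\})}$ up to a constant and a power of $\log N$. In both cases,

$$
\ell^a\le\kappa\le C(\varepsilon_h+N^{-\gamma}),\qquad\gamma<\gamma_*. \tag{3.5}
$$

Partition the torus into cubes $Q$ of side $1/\lceil1/\ell\rceil$. Partition $\{0,\dots,n_T\}$ into blocks $I$ of $\lceil\ell^2/h\rceil$ consecutive indices, the last block possibly shorter. Let $\tau_1$ be the first $n\le n_T$ such that

$$h\sum_{k\in I,\ k\le n}\mathcal V_k(Q)>\kappa\,\ell^{d+2}$$

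for some $I$ and $Q$, or $\infty$ if there is none.

**Lemma 3.3 (Close encounters).** *For every $p\ge1$, the constant $C_1$ can be chosen so that $\mathbb P(\tau_1<\tau_0)\le N^{-p}$.*

**Proof.** If $\eta\ge\ell_N$, then $R\ge\ell$, and so $\mathcal V_k(Q)\le C\ell^{2d-s}$ for $k<\tau_0$. The event is then empty for large $C_1$. Assume from now on that $\ell=\ell_N$, and put $m=N\ell^d$.

*Step 1: a localized convex functional.* Fix a cube $Q$ with centre $x_Q$. Let $\chi$ be the periodization of $\exp(-\sqrt{1+|x-x_Q|^2/\ell^2})$. Then

$$\chi\ge c\ \text{on }Q,\qquad|\nabla^j\chi|\le C\ell^{-j}\chi\ \ (j=1,2),\qquad\chi(x+v)\le e^{|v|/\ell}\chi(x).$$

Choose a smooth radial function $0\le\zeta\le1$ that equals $1$ on $B(0,5)$ and is supported in $B(0,6)$. Define

$$P(x,y)=(\chi(x)+\chi(y))\,\zeta(z/\ell)\,r^{2-\bar s},\qquad\Phi(Y)=\sum_{i<j}P(Y_i,Y_j).$$

The function $|z|^{2-\bar s}$ is convex, with Laplacian $(2-\bar s)(d-\bar s)|z|^{-\bar s}$ and $d>\bar s$. On the support of the cut-off, its gradient is $O(\ell^{1-\bar s})$. The product rule gives, in the sense of distributions in $(x,y)$,

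$$
\begin{aligned}
\nabla^2P&\ge-C\ell^{-\bar s}\chi(x)\mathbf 1_{\{r\le6\ell\}}\,\mathrm{Id},\\
\Delta P&\ge c\,\chi(x)r^{-\bar s}\mathbf 1_{\{r\le5\ell\}}-C\ell^{-\bar s}\chi(x)e^{-r/\ell}.
\end{aligned}\tag{3.6}
$$

Fix $k<\tau_0$ and write $Y=Y^k$ and $\chi_i=\chi(Y_i)$. By (3.4),

$$
\sum_i\chi_i\le Cm,\qquad\sum_je^{-r_{ij}/\ell}\le Cm,\qquad\frac1N\sum_{j:\,r_{ij}>\ell}r_{ij}^{-s}\le C. \tag{3.7}
$$

*Step 2: the pair step.* Let $\xi_i=hK_h(Y_i-Y_{\pi_k(i)})$ and $U_i=\nabla_i\Phi(Y)$. Then $|\xi_i|\le\ell$ and $|U_i|\le Cm\ell^{1-\bar s}\chi_i$. By (3.6) and (3.7),

$$
\Phi(Y+\xi)-\Phi(Y)\ge\sum_i\big(\xi_i\cdot U_i-Cm\ell^{-\bar s}\chi_i|\xi_i|^2\big). \tag{3.8}
$$

Consider partners $i,j$ with $z=Y_i-Y_j$ and $r\le\ell$. By (3.6), each third particle contributes at least $-C\ell^{-\bar s}\chi_ir^2$ to $(U_i-U_j)\cdot z$, and at most $Cm$ particles contribute. The pair itself contributes at least $\chi_ir^{2-\bar s}-C\chi_i\ell^{-1}r^{3-\bar s}$. Therefore

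$$(U_i-U_j)\cdot e\ge\chi_i\big(r^{1-\bar s}-Cm\ell^{-\bar s}r\big).$$

We have $\xi_i=-\xi_j=hf_h(r)e+O(hr)$ and $|\xi_i|^2\le ChR^{-s}$. By (3.2), these partners contribute to (3.8) at least

$$h\chi_i\big(\beta R^{-s-1}r^{1-\bar s}-Cm\ell^{-\bar s}R^{-s}\big).$$

A particle whose partner is at distance $r>\ell$ has $|\xi_i|\le Chr^{-s}/\ell$. It contributes at least $-Chm\ell^{-\bar s}\chi_ir^{-s}$.

Let $\sum'$ run over $i\ne j$ with $r_{ij}\le\ell$, and put $V_k=\sum'\chi_iR_{ij}^{-s}$. Each pair is matched with probability $1/(N-1)$, so

$$
\mathbb E_k\Phi(Y+\xi)-\Phi(Y)\ge\frac{ch}N\sum{}'\chi_iR_{ij}^{-s-1}r_{ij}^{1-\bar s}-Ch\ell^{d-\bar s}V_k-Chm^2\ell^{-\bar s}. \tag{3.9}
$$

*Step 3: the Brownian step.* The expected increment of $P$ is half the time integral of the expected value of $\Delta P$. At any time in the step, both Brownian displacements are at most $\eta$ with probability at least $c$, by (3.3). On that event, a pair with $r_{ij}\le\ell$ is at distance at most $r_{ij}+4\eta\le5\min\{\ell,R_{ij}\}$. Moreover, $\mathbb Ee^{C|W_i(v)|/\ell}$ is bounded for $v\le h$. Hence (3.6) and (3.7) give

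$$
\mathbb E_k\big[\Phi(Y^{k+1})-\Phi(Y+\xi)\big]\ge ch\sum{}'\chi_iR_{ij}^{-\bar s}-Chm^2\ell^{-\bar s}. \tag{3.10}
$$

We claim that $R^{-\bar s}+N^{-1}R^{-s-1}r^{1-\bar s}\ge L^{-1}R^{-s}$. For $s\le1$ this is immediate. For $s>1$, use the first term when $R\ge N^{-1/s}$ and the second term otherwise.

Since $L\ell^{d-\bar s}\to0$ as $N\to\infty$, the negative multiple of $V_k$ in (3.9) can be absorbed. Adding (3.9) and (3.10), we obtain

$$
\mathbb E_k\Phi(Y^{k+1})-\Phi(Y^k)\ge cL^{-1}hV_k-Chm^2\ell^{-\bar s},\qquad k<\tau_0. \tag{3.11}
$$

*Step 4: summation over a block.* For $k<\tau_0$, put $\omega_{ij}=(|\Delta W_i^k|+|\Delta W_j^k|)/\ell$. Then

$$0\le\Phi(Y^{k+1})\le C\ell^{2-\bar s}\sum_{i,j}\chi_ie^{-r_{ij}/\ell}e^{2\omega_{ij}}.$$

Using $e^{2\omega}\le C(1+\omega^2e^{2\omega})$ and (3.7), we find

$$\Phi(Y^{k+1})\le Cm^2\ell^{2-\bar s}+\Xi_k,\qquad\Xi_k\ge0,\qquad\mathbb E_k\Xi_k\le Chm^2\ell^{-\bar s}.$$

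This controls $\Phi$ also at the index $\tau_0$. A block has duration at most $C\ell^2$. Summing (3.11) from any $k_0\in I$ therefore yields

$$\mathbb E_{k_0}\sum_{k\in I,\ k_0\le k<\tau_0}hV_k\le B:=CLm^2\ell^{2-\bar s}.$$

Let $S=\sum_{k\in I,\,k<\tau_0}hV_k$. As in Khas'minskii's lemma, expand $S^j$ over ordered indices and condition successively. This gives $\mathbb ES^j\le j!B^j$, and hence $\mathbb Ee^{S/(2B)}\le2$. Finally,

$$\mathcal V_k(Q)\le CN^{-2}V_k,\qquad N^{-2}B=CL\ell^{d-\bar s}\ell^{d+2}.$$

There are at most $CN^3$ pairs $(I,Q)$. Markov's inequality and a union bound complete the proof. ∎

## 4 Convergence rate of the proposed scheme

**Theorem 4.1.** *Let $d\ge1$, $0\le s<d$, $\beta>0$, $p\ge1$ and $0<\gamma<\gamma_*$. There is a constant $C$ such that (1.3) holds for every $h\in(0,1]$ and every even $N$.*

The proof needs a Bernstein bound for random matchings.

**Lemma 4.2.** *Let $N\ge8$ be even, and let $a_{ij}=a_{ji}$ satisfy $|a_{ij}|\le A$. Let $S$ be the sum of $a_{ij}$ over the pairs of a uniform perfect matching. There are absolute constants $c,C$ such that*

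$$\log\mathbb Ee^{\vartheta(S-\mathbb ES)}\le\frac{C\vartheta^2}N\sum_{i\ne j}a_{ij}^2\qquad\text{for }|\vartheta|A\le c.$$

**Proof.** List the pairs in uniformly random order $\mathsf p_1,\dots,\mathsf p_{N/2}$. By Cauchy–Schwarz and exchangeability, it suffices to treat $S'=\sum_{l\le J}a_{\mathsf p_l}$ with $J\le\lceil N/4\rceil$. If $\mathcal U_l$ is the set of indices remaining after $l$ draws, then

$$\mathbb E[S'\mid\mathsf p_1,\dots,\mathsf p_l]=\sum_{j\le l}a_{\mathsf p_j}+c_l\sum_{\mathsf p\subset\mathcal U_l}a_{\mathsf p},\qquad c_l=\frac{J-l}{\binom{N-2l}2}\le\frac CN.$$

The $l$-th increment of this martingale is the centred version of

$$a_{\mathsf p_l}-c_l\sum_{\mathsf p\subset\mathcal U_{l-1},\ \mathsf p\cap\mathsf p_l\ne\emptyset}a_{\mathsf p}.$$

It is bounded by $CA$. Since $\mathsf p_l$ is uniform among the pairs in $\mathcal U_{l-1}$, Cauchy–Schwarz bounds its conditional variance by $CN^{-2}\sum a_{ij}^2$. Now apply $e^x\le1+x+x^2$, valid for $|x|\le1$, to each increment. ∎

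**Proof of Theorem 4.1.** If $\ell$ is bounded below, then so is $\varepsilon_h+N^{-\gamma}$, and the claim follows from $\mathsf D\le2$. We may thus assume that $\ell$ is small. Put $w_n=\mu_n-\rho_{t_n}$ and $\tau=\tau_0\wedge\tau_1\wedge n_T$. For $0<\theta<a$, define

$$E_n=\sup_{\ell^2\le\lambda\le1}\lambda^{\theta/2}\|G_\lambda w_n\|_\infty .$$

Split the integral (2.2) at $4\ell^2$. This gives $K=K^<+K^>$ and $\mathcal B=\mathcal B^<+\mathcal B^>$, with

$$
|K^<(z)|\le Cr^{-s-1}e^{-r/\ell},\qquad|K^>(z)|\le C\ell^{-s-1}. \tag{4.1}
$$

*Step 1: the error equation.* Fix $x_0$ and $u\le T+2$. Consider $n\le\tau$ with $\lambda:=u-t_n\ge\ell^2$. For $k\le n$, put

$$\psi_k=G_{u-t_k}(\cdot-x_0),\qquad\Psi_k=G_{2(u-t_k)}(\cdot-x_0).$$

With $\xi=hK_h(x-y)$, define

$$
\begin{aligned}
\Gamma_k(x,y)&=\frac{\psi_k(x+\xi)-\psi_k(x)+\psi_k(y-\xi)-\psi_k(y)}{2h},\\
\Gamma_k^>(x,y)&=\tfrac12K^>(x-y)\cdot\big(\nabla\psi_k(x)-\nabla\psi_k(y)\big).
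\end{aligned}
$$

Let $\bar\Gamma_k$ be the average of $\Gamma_k(Y_i^k,Y_j^k)$ over $i\ne j$. Let $Z_i^k=Y_i^{k+1}-\Delta W_i^k$ be the position after the pair step. Then

$$\langle\mu_{k+1},\psi_{k+1}\rangle-\langle\mu_k,\psi_k\rangle=h\bar\Gamma_k+\alpha_k+\alpha_k',$$

where

$$\alpha_k=\frac hN\sum_i\Gamma_k(Y_i^k,Y^k_{\pi_k(i)})-h\bar\Gamma_k,\qquad
\alpha_k'=\frac1N\sum_i\big[\psi_{k+1}(Y_i^{k+1})-\psi_k(Z_i^k)\big].$$

These are martingale differences when $\pi_k$ is revealed before $\Delta W^k$, because $G_h\psi_{k+1}=\psi_k$. Subtracting the weak form of (2.3) gives

$$
G_\lambda w_n(x_0)=\mathcal M_n+\mathcal Q_n+h\sum_{k<n}\Big[\mathcal R_k+\mathcal B^>(\mu_k+\rho_{t_k},w_k;\psi_k)\Big], \tag{4.2}
$$

with

$$
\begin{aligned}
\mathcal M_n&=\langle w_0,\psi_0\rangle+\sum_{k<n}(\alpha_k+\alpha_k'),\\
\mathcal Q_n&=h\sum_{k<n}\mathcal B(\rho_{t_k},\rho_{t_k};\psi_k)-\int_0^{t_n}\mathcal B(\rho_v,\rho_v;G_{u-v}(\cdot-x_0))\,dv,\\
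\mathcal R_k&=\bar\Gamma_k-\mathcal B^>(\mu_k,\mu_k;\psi_k)-\mathcal B^<(\rho_{t_k},\rho_{t_k};\psi_k).
\end{aligned}
$$

*Step 2: consistency.* Let $k<n$, and write $t=u-t_k$ and $v_k=\langle\mathcal V_k,\Psi_k\rangle$. For $r\le\ell$, we use

$$\Gamma_k=\tfrac12\int_0^1K_h\cdot\big(\nabla\psi_k(x+v\xi)-\nabla\psi_k(y-v\xi)\big)\,dv.$$

For $r>\ell$, we use Taylor's formula in $\xi$ with a second-order remainder. By (2.1), (3.2), (3.3) and (4.1),

$$
\begin{aligned}
|\Gamma_k|&\le Ct^{-1}(\Psi_k(x)+\Psi_k(y))\,R^{-s},\\
|\Gamma_k-\Gamma_k^>|&\le Ct^{-1}(\Psi_k(x)+\Psi_k(y))\Big[R^{-s}\mathbf 1_{\{r\le\ell\}}+\ell^{-s}e^{-r/\ell}+\frac h{(r+\ell)^{2s+2}}\Big].
\end{aligned}
$$

Note that $h\int_{\mathbb T^d}(r+\ell)^{-2s-2}dz\le C\varepsilon_h$ and $N^{-1}\le\ell^a$. Together with (3.4), this yields

$$
\frac1{N^2}\sum_{i\ne j}|\Gamma_k(Y_i^k,Y_j^k)|\le\frac{C(1+v_k)}t,\qquad|\mathcal R_k|\le\frac{C(v_k+\ell^a+\varepsilon_h)}t. \tag{4.3}
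$$

Within one time block the values $u-t_k$ are comparable, and $\sum_Q\ell^d\sup_QG_t\le C$ for $t\ge\ell^2$. Since $k<\tau_1$, it follows that

$$
h\sum_{k<n}(u-t_k)^{-j}v_k\le C\kappa\int_\lambda^{2u}t^{-j}\,dt,\qquad j\in\{1,1+d/2\}. \tag{4.4}
$$

Consequently,

$$
h\sum_{k<n}|\mathcal R_k|\le C(\kappa+\varepsilon_h)\log(2+1/\lambda). \tag{4.5}
$$

Next, $\partial_tG_t=\frac12\Delta G_{t/2}*G_{t/2}$ and $\|\Delta G_{t/2}\|_{L^1}\le C/t$. By (2.6) and Lemma 2.2, the $v$-derivative of the integrand in $\mathcal Q_n$ is $O((u-v)^{-2+b/2})$. Thus

$$
|\mathcal Q_n|\le Ch\lambda^{-1+b/2}. \tag{4.6}
$$

*Step 3: stability.* Apply Lemma 2.1 and (2.5) to $\mathcal B^>$. If $t\ge4\ell^2$, all the smoothing parameters on $w_k$ lie in $[\ell^2,1]$, where $E_k$ controls them. If $t<4\ell^2$, they are at least $\ell^2/4$. In that case we use $G_{\ell^2/4}\le2^dG_{\ell^2}$ and $k<\tau_0$ to bound the smoothed measure by a constant. We obtain

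$$
|\mathcal B^>(\mu_k+\rho_{t_k},w_k;\psi_k)|\le Ct^{-1+b/2}\big(t^{-\theta/2}E_k+\mathbf 1_{\{t<4\ell^2\}}\big). \tag{4.7}
$$

*Step 4: the martingale.* Each summand of $\alpha_k$ and $\alpha_k'$ is bounded by $CN^{-1}t^{-d/2}$. For $\alpha_k$, use Lemma 4.2 with $a_{ij}=2hN^{-1}\Gamma_k(Y_i^k,Y_j^k)$. By (4.3),

$$N^{-1}\sum_{i\neq j} a_{ij}^2\le ChN^{-1}t^{-1-d/2}(1+v_k).$$

The summands of $\alpha_k'$ are conditionally independent. The Gaussian Poincaré inequality and (2.1) bound the sum of their variances by

$$ChN^{-1}t^{-1-d/2}\|G_{\ell^2}\mu_k\|_\infty\le ChN^{-1}t^{-1-d/2}.$$

The initial term is a sum of independent variables whose sizes and total variance are at most $CN^{-1}u^{-d/2}$.

Fix a dyadic level $\lambda'=2^j\ell^2\le2$, and consider the indices $n\le\tau$ with $u-t_n\ge\lambda'$. By (4.4), the variance bounds add up to at most $C/(N\lambda'^{d/2})$. We apply the maximal inequality to the exponential supermartingale with

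$$\vartheta=\pm(N\lambda'^{d/2}\log N)^{1/2}.$$

This value is admissible because $N\lambda'^{d/2}\ge\log^2N$. It gives

$$\mathbb P\Big(\max_n|\mathcal M_n|>A\big(\log N/(N\lambda'^{d/2})\big)^{1/2}\Big)\le2N^{C-A}.$$

No union bound over $n$ is taken here, so the estimate is uniform as $h\to0$.

Now let $(u,x_0)$ range over a grid of spacing $N^{-4}$, let $\lambda'$ range over the dyadic levels, and choose $A$ large. With Lemma 3.3, we obtain an event $\Omega_*$ of probability at least $1-2N^{-p}$ on which $\tau_1\ge\tau_0$ and

$$
|\mathcal M_n|\le C\big(\log N/(N\lambda^{d/2})\big)^{1/2} \tag{4.8}
$$

for all grid points and all admissible $n$.

*Step 5: closing the estimate.* We work on $\Omega_*$. For $\lambda\ge\ell^2$, the map $(\lambda,x_0)\mapsto G_\lambda w_n(x_0)$ has Lipschitz constant at most $CN^3$. Passing from the grid to all points thus costs $C/N$.

Insert (4.5)–(4.8) into (4.2), multiply by $\lambda^{\theta/2}$, and use $h\le C\ell^2$. For $n\le\tau$ we get

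$$E_n\le C\delta_\theta+Ch\sum_{k<n}(t_n-t_k)^{-1+b/2}E_k,$$

where

$$\delta_\theta=\varepsilon_h+\kappa+\ell^{\theta+b}+(\log N/N)^{1/2}\,\ell^{-(d/2-\theta)_+}.$$

Since $h\sum_{j\ge1}t_j^{-1+b/2}e^{-At_j}\le CA^{-b/2}$, the last sum is absorbed in the weighted maximum $\max_ne^{-At_n}E_n$ when $A$ is large. Hence

$$
\max_{n\le\tau}E_n\le C\delta_\theta. \tag{4.9}
$$

We use this with two values of $\theta$. First choose $\theta\le d/2$ so small that $\ell^{-\theta}(\varepsilon_h+\kappa)\le C\ell^c$. Then

$$
\max_{n\le\tau}\|G_{\ell^2}w_n\|_\infty\le C\big(\ell^c+(\log N)^{-1/2}\big)<1 \tag{4.10}
$$

for small $\ell$. If $\tau_0$ were finite, we would have $\tau=\tau_0$, and (4.10) would contradict the definition of $M$. Thus $\tau_0=\tau_1=\infty$ and $\tau=n_T$ on $\Omega_*$.

Next choose $\theta<a$ with $\theta\ge a-b$ and $\theta>\gamma d$. By (3.5), $\delta_\theta\le C(\varepsilon_h+N^{-\gamma})$. For $1\le|\omega|\le1/\ell$, the choice $\lambda=|\omega|^{-2}$ gives $|\hat w_n(\omega)|\le C|\omega|^\theta E_n$. For larger $\omega$ we use $|\hat w_n(\omega)|\le2$. Therefore

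$$\max_n\mathsf D(\mu_n,\rho_{t_n})\le C\delta_\theta+2\ell^a\le C(\varepsilon_h+N^{-\gamma})\quad\text{on }\Omega_*.$$

The complement of $\Omega_*$ contributes at most $C/N$ to the $L^p$ norm. ∎

We next show that the order in $h$ is exact for $d\le2s+2$. This range includes the Coulomb force in every dimension $d\ge2$.

**Proposition 4.3.** *Let $d\le2s+2$, let $\rho_0$ be nonconstant, and use the implicit step (1.2). There are $c,A,h_0>0$ such that, for $h\le h_0$ and $N\ge h^{-A}$,*

$$\mathbb P\Big(\max_{n\le n_T}\mathsf D(\mu_n,\rho_{t_n})\ge c\,\varepsilon_h\Big)\ge\tfrac12 .$$

**Proof.** Choose $A$ so that $\ell=\eta$ and $N^{-\gamma}=o(\varepsilon_h)$ as $h\to0$. If the claim fails, there is a sequence $h\to0$, with $N\ge h^{-A}$ and outcomes in $\Omega_*$, along which $\max_n\mathsf D=o(\varepsilon_h)$.

Take $u=\lceil T\rceil+1$ in (4.2), so that all derivatives of $\psi_k$ are bounded. The left side, $\mathcal M_n$ and $\mathcal Q_n$ are then $o(\varepsilon_h)$. The quantity $\varepsilon_h^{-1}\max_k\|G_\lambda w_k\|_\infty$ tends to zero for each fixed $\lambda$. By (4.9), it is at most $C\lambda^{-\theta/2}$ on $[\ell^2,1]$, with $\theta<a$. Lemma 2.1 and dominated convergence show that the $\mathcal B^>$ terms are $o(\varepsilon_h)$ too. Thus

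$$
h\sum_{k<n}\mathcal R_k=o(\varepsilon_h). \tag{4.11}
$$

We now compute $\mathcal R_k$. Put $q(r)=h(r+\eta)^{-2s-2}$. Then $\int q\,dz\le C\varepsilon_h$ and $\int(r+\eta)q\,dz=o(\varepsilon_h)$. Expand $\psi_k$ about the midpoint of $x$ and $y$, using $|K_h-K^>|\le Cq/(r+\eta)$ and $h|K_h|^2\le Cq$. This gives

$$
\Gamma_k-\Gamma_k^>=\Big(\frac{R^2-r^2}{8h}-\frac r2|\widetilde K^>(z)|\Big)\partial_e^2\psi_k(x)+O\big((r+\eta)q(r)\big), \tag{4.12}
$$

where $\widetilde K^>$ is defined like $K^>$ with $g_\lambda$ in place of $G_\lambda$. By scaling, the bracket divided by $q(r)$ is a fixed continuous function of $r/\eta$ with a finite limit at infinity.

Consider the rescaled measures $\eta^{-d}\mu_k(x+\eta\,\cdot)$ along any sequence of pairs $(k,x)$. Their masses on unit balls are uniformly bounded. By (4.10), every subsequential vague limit $\nu$ satisfies $g_1*\nu\equiv\lim\rho_{t_k}(x)$. Since $\hat g_1$ has no zeros, $\nu$ is this constant times Lebesgue measure. Hence, for each fixed $\delta>0$,

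$$\mu_k(Q)=\rho_{t_k}(Q)+o(\eta^d),$$

uniformly over $k$ and over cubes $Q$ with side in $[\delta\eta,2\delta\eta]$.

Partition the torus into such cubes, let $h\to0$, and then let $\delta\to0$. This shows that, in the integral of (4.12), we may replace $\mu_k\otimes\mu_k$ by $\rho_{t_k}\otimes\rho_{t_k}$ at a cost $o(\varepsilon_h)$. Subtracting $\mathcal B^<$, we obtain

$$\mathcal R_k=\iint\Big(\frac{R^2-r^2}{8h}-\frac\beta2r^{-s}\Big)\partial_e^2\psi_k(x)\,\rho_{t_k}(x)\rho_{t_k}(y)\,dx\,dy+o(\varepsilon_h).$$

By (1.2), the bracket equals $\frac\beta2(R^{-s}-r^{-s}-\beta hR^{-2s-2})$. It is strictly negative, and it is asymptotic to $-\frac12\beta^2(2s+1)hr^{-2s-2}$ as $r/\eta\to\infty$. Integrating in $z$ gives

$$\mathcal R_k=-c_*\varepsilon_h\int\Delta\psi_k\,\rho_{t_k}^2\,dx+o(\varepsilon_h),\qquad c_*>0.$$

Now (4.11) implies $\int_0^t\Delta G_{u-v}(\rho_v^2)(x_0)\,dv=0$ for all $t\le T$ and all $x_0$. Differentiating at $t=0$ gives $\Delta G_u(\rho_0^2)=0$. So $\rho_0$ is constant, a contradiction. ∎

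The scheme can also be compared with the particle system itself. Let $\mu_t^X$ be the empirical measure of (1.1) with $X(0)=Y^0$. For $0\le s\le d-2$, this system has no collisions. Indeed, the pair potential tends to $+\infty$ at the origin and has Laplacian bounded above elsewhere. The total energy, minus a multiple of $t$, is therefore a local supermartingale bounded below on $[0,T]$.

**Corollary 4.4 (Convergence uniformly in $N$).** *Suppose that (1.1) has no collisions for any $N$, as for Coulomb forces in $d\ge2$. Then (1.3) also holds with $\mu^X_{t_n}$ in place of $\rho_{t_n}$, and*

$$\lim_{h\to0}\ \sup_N\ \mathbb E\max_{n\le n_T}\mathsf D(\mu_n,\mu^X_{t_n})=0.$$

**Proof.** Fix $N$, and stop both systems when either has a pair closer than $\delta$. Until then, $K$ agrees with a smooth kernel and $K_h=K+O(h)$. The kicks differ from their conditional means by martingale differences of size $O(h)$. By the inequalities of Doob and Gronwall, the stopped error tends to zero in probability. Letting $\delta\to0$ and using the absence of collisions, we get $\max_n|Y^n-X(t_n)|\to0$ in probability.

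Fatou's lemma and Theorem 4.1 now give $\|\sup_{t\le T}\mathsf D(\mu_t^X,\rho_t)\|_{L^p}\le CN^{-\gamma}$, which proves the first claim. For the second, use the first claim when $N>N_0$, use convergence at fixed $N$ when $N\le N_0$, and let $N_0\to\infty$. ∎

## 5 Dyson Brownian motion

The Dyson model simulated in [9] has noise of size $N^{-1/2}$, so Theorem 4.1 does not cover it. Up to scaling, it is a case of

$$
dX_i=\big(\mathcal K_i(X)-X_i\big)dt+\sigma\,dW_i,\qquad\mathcal K_i(x)=\frac1{N-1}\sum_{j\ne i}\frac1{x_i-x_j}, \tag{5.1}
$$

on the real line, with $0\le\sigma^2\le1/(N-1)$. Starting from $x_1^0<\dots<x_N^0$, this equation has a unique strong solution, which remains strictly ordered [17].

Let $R(r)=(r+\sqrt{r^2+8h})/2$ be the root of (1.2) for $s=0$ and $\beta=1$. With $Y^0=x^0$, the scheme is

$$
Y^{n+1}=\operatorname{sort}\big(Y^n+hA^n-hY^n+\sigma\Delta W^n\big),\qquad A_i^n=\frac{\operatorname{sgn}(i-\pi_n(i))}{R(|Y_i^n-Y^n_{\pi_n(i)}|)}. \tag{5.2}
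$$

Sorting only specifies the coupling with (5.1), and does not change the law of the empirical measure. Comparison of ordered configurations is also used in [6]. Here it lets us exploit the monotonicity of the implicit term, as in [12].

In this section, $\langle x,y\rangle=N^{-1}\sum_ix_iy_i$, with associated norm $\|\cdot\|$. The energy is

$$\mathcal H(x)=\frac12\|x\|^2-\frac1{N(N-1)}\sum_{i>j}\log(x_i-x_j).$$

**Theorem 5.1.** *There is a constant $C$, depending only on upper bounds for $\|x^0\|$ and $\mathcal H(x^0)$, such that for all even $N$ and all $0<h\le1$,*

$$\sup_{n\ge0}\mathbb E\|Y^n-X(t_n)\|^2\le C\sqrt h .$$

**Proof.** *Step 1: inverse gaps of the exact solution.* The three-body terms in $\|\mathcal K\|^2$ cancel, so

$$\mathcal I(x):=\|\mathcal K(x)\|^2=\frac1{N(N-1)^2}\sum_{i\ne j}(x_i-x_j)^{-2}.$$

Write $x_{j+l}-x_j$ as a sum of $l$ consecutive gaps. Jensen's inequality gives

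$$
\sum_j(x_{j+l}-x_j)^{-2}\le l^{-2}N^3\mathcal I(x). \tag{5.3}
$$

The inequality $\log v\le v^2/4$ shows that $\mathcal H\ge0$. Applied to $v=l/(N(x_{j+l}-x_j))$, together with (5.3), it also gives $\mathcal H\le\frac12\|x\|^2+\frac14\mathcal I+C$.

Since $\langle x,\mathcal K(x)\rangle=\frac12$, the generator of (5.1) applied to $\mathcal H$ equals

$$-\|x\|^2+1-\mathcal I+\frac{\sigma^2}2\big(1+(N-1)\mathcal I\big)\le-\mathcal H-\tfrac14\mathcal I+C.$$

Itô's formula and localization yield

$$
\sup_{t\ge0}\int_0^te^{v-t}\,\mathbb E\,\mathcal I(X(v))\,dv\le C. \tag{5.4}
$$

*Step 2: moments of the scheme.* We have $0\le\langle Y^n,A^n\rangle\le\frac12$ and $h^2\|A^n\|^2\le h/2$. Hence

$$\mathbb E\|Y^{n+1}\|^2\le(1-h)\mathbb E\|Y^n\|^2+3h,$$

and the second moments are bounded. For $t=t_n+v$ with $0\le v\le h$, put

$$\Delta_t=v(A^n-Y^n)+\sigma(W(t)-W(t_n)),\qquad e_t=Y^n+\Delta_t-X(t).$$

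Then $\mathbb E\|\Delta_t\|^2\le Ch$.

*Step 3: the error.* The noise cancels in $e_t$. Writing $X=X(t)$ and $\mathcal K=\mathcal K(X)$, we get

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|e_t\|^2={}&\big[\langle Y^n-X,A^n-\mathcal K\rangle+v\|A^n\|^2\big]-v\langle Y^n,A^n\rangle\\
&+\sigma\langle W(t)-W(t_n),A^n\rangle-\langle\Delta_t,\mathcal K\rangle-\|e_t\|^2+\langle e_t,\Delta_t\rangle .
\end{aligned}\tag{5.5}
$$

The matching $\pi_n$ is independent of $(Y^n,X)$. The average of the bracket over $\pi_n$ is at most $(N(N-1))^{-1}\sum_{i>j}P_{ij}$. Here, with $x=X_i-X_j$, $y=Y_i^n-Y_j^n$ and $R=R(y)$,

$$P_{ij}=(y-x)\Big(\frac1R-\frac1x\Big)+\frac{2h}{R^2}.$$

The implicit relation $y=R-2h/R$ gives

$$P_{ij}=\frac{2h-(R-x)^2}{Rx}=2-\frac yx-\frac xR .$$

The second expression shows that $P_{ij}\le2$. If $x^2\ge8h$ and $P_{ij}>0$, the first shows that $R\ge x/2$. Therefore $P_{ij}\le\min\{2,16h/x^2\}$. By (5.3),

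$$\frac1{N(N-1)}\sum_{i>j}P_{ij}\le\frac CN\sum_{l\ge1}\min\Big\{1,\frac{hN^2\mathcal I(X)}{l^2}\Big\}\le C\sqrt{h\,\mathcal I(X)}.$$

In (5.5), the term $-v\langle Y^n,A^n\rangle$ is nonpositive and the Brownian term has mean zero. Applying Young's inequality to the remaining terms gives

$$\frac d{dt}\mathbb E\|e_t\|^2\le-\mathbb E\|e_t\|^2+C\sqrt h\,\big(1+\mathbb E\,\mathcal I(X(t))\big).$$

At $t_{n+1}$, sorting cannot increase the distance to the ordered vector $X(t_{n+1})$. Integrating over successive steps and using (5.4) completes the proof. ∎

## 6 Conclusion

With the singular pair force treated implicitly, the random batch method converges for every repulsive Riesz interaction with $0\le s<d$, whatever the relation between $h$ and $N$. The order in $h$ is exact for Coulomb forces in every dimension $d\ge2$. In dimensions two and three, the exponent in $N$ is arbitrarily close to the Monte Carlo exponent $1/2$. For Dyson Brownian motion, the error bound is also uniform in time.

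These results concern first-order dynamics with batches of size two. Theorem 4.1 requires nonvanishing noise and a finite time horizon. We do not claim that the rate in Theorem 5.1 is optimal, nor the exponent $\gamma_*$ when it is below $1/2$.
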